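\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ce}{\mathcal E}
\newcommand{\cc}{\mathcal C}
\newcommand{\cn}{\mathcal N}
\newcommand{\cg}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Bin}{Bin}

\title{Sharp Local Approximation of Effective Resistance\\ in Supercritical Erd\H{o}s--R\'enyi Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

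\begin{document}
\maketitle

\begin{abstract}
Sylvester proved that the effective resistance between two given vertices $x,y$ of $\cg(n,p)$ is close to $1/d(x)+1/d(y)$ when $c\log n\le np\le n^{1/10}$. We prove this whenever $np$ exceeds a large constant, with the optimal error term and the optimal exponent in the failure probability, and we find exactly when it holds for all pairs. In sparser graphs the degrees must be replaced by larger balls. For every $p$ above the critical window we determine the radius at which balls give all resistances in the giant component up to a factor $1+o(1)$, and the worst error at each smaller radius. This also gives the largest resistance and the largest hitting time.
\end{abstract}
{\small\textbf{Keywords:} Random Graph, Effective Resistance, Giant Component, Hitting Time}

\section{Introduction \& Results}
Regard each edge of a connected graph as a unit resistor. The effective resistance $R(x,y)$ is the voltage needed to drive a unit current from $x$ to $y$. By the Dirichlet principle,
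\begin{equation}\label{dirichlet}
R(x,y)=\max_f\big\{2(f(x)-f(y))-\ce(f)\big\},\qquad \ce(f):=\sum_{zz'\in E}(f(z)-f(z'))^2 .
\end{equation}
We ask how much of a random graph one must see to know $R(x,y)$. For an integer $r\ge0$, let $R_r(x,y)$ be the resistance after all vertices at distance at least $r$ from $\{x,y\}$ are merged into one. This restricts \eqref{dirichlet} to functions constant on those vertices. Thus $0=R_0\le R_1\le\dots\le R$, and $R_r(x,y)$ depends only on the balls of radius $r$ about $x$ and $y$. For non-adjacent vertices $R_1(x,y)$ equals
\[\rho(x,y):=\frac1{d(x)}+\frac1{d(y)} .\]

Let $G\sim\cg(n,p)$, write $\lambda:=np$, and let $\cc$ be the largest component of $G$. Sylvester \cite[Theorem 1.1]{Syl} showed that if $c\log n\le\lambda\le n^{1/10}$, then for a fixed pair $R$ equals $\rho$ up to a relative error
\[O\left(\frac{\log n}{\lambda\log\lambda}+\frac1{\min\{d(x),d(y)\}}\right),\]
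except with probability $o(e^{-\lambda/4})+o(n^{-3})$. Our first theorem is the sharp form of this result. We call $p$ \emph{supercritical} if $(\lambda-1)^3n\to\infty$; no upper bound on $p$ is imposed. All maxima over $x,y$ are over distinct vertices of $\cc$.

\begin{theorem}\label{degthm}
\begin{enumerate}[(i)]
\item For every $\eta>0$ there is a $C$ such that, whenever $\lambda\ge C$ and $x\ne y$,
\[\PP\Big(x\text{ is connected to }y\ \text{ and }\ |R(x,y)-\rho(x,y)|>\frac C\lambda\,\rho(x,y)\Big)\le e^{-(2-\eta)\lambda}.\]
\item For supercritical $p$, we have $\max_{x,y}|R/\rho-1|\to0$ in probability if and only if
\begin{equation}\label{half}
\big(\lambda-\tfrac12\log n\big)/\log\log n\to\infty .
\end{equation}
If $\lambda\ge(\frac12+\eta)\log n$, this maximum is $O(1/\lambda)$ with high probability (w.h.p.).
\end{enumerate}
\end{theorem}

When $\lambda=\Theta(\log n)$, the relative error improves from $1/\log\log n$ to $1/\log n$. Neither the order $1/\lambda$ nor the constant $2$ in (i) can be improved.

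\begin{proposition}\label{tight}
Let $\lambda\to\infty$ and $p\to0$, and fix $x\ne y$. Then w.h.p.\ $R-\rho\ge\rho/(50\lambda)$. Also, with probability at least $e^{-(2+o(1))\lambda}$, the vertices $x,y$ are connected and $R\ge3\rho/2$.
\end{proposition}

Our main results say what replaces the degree formula when \eqref{half} fails. Let $\theta\in(0,1)$ solve $1-\theta=e^{-\lambda\theta}$, and let $\omega=\omega(n)\to\infty$ arbitrarily slowly. Put
\[\mu:=\lambda(1-\theta),\qquad \ell:=\frac{\log(\theta^3n)}{\log(1/\mu)},\qquad \ell_\pm:=\Big\lfloor\ell\pm\frac{\omega}{\theta\sqrt\lambda}\Big\rfloor .\]

\begin{theorem}\label{addthm}
Let $p$ be supercritical, let $r=r(n)\ge0$ be an integer and fix $\delta>0$. Then w.h.p.
\[2(\ell_--r)^+\ \le\ \max_{x,y}\big(R(x,y)-R_r(x,y)\big)\ \le\ 2(\ell_+-r)^++\delta/\theta .\]
\end{theorem}

\begin{theorem}\label{relthm}
Let $p$ be supercritical and $r=r(n)\ge1$. If $r\ge(1-o(1))\ell_+$, then w.h.p.
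\[R(x,y)=(1+o(1))R_r(x,y)\qquad\text{uniformly over all }x,y\in\cc .\]
If $r\le(1-\eta)\ell_-$ for a fixed $\eta>0$, then w.h.p.\ some pair has $R_r\le(1-\eta/2)R$.
\end{theorem}

Three cases illustrate the radius.
\begin{itemize}
\item If $\lambda\sim c\log n$ and $1/c$ is not an integer, then $\ell_-=\ell_+=\lfloor1/c\rfloor$. If $1/c$ is an integer, the two may differ by one.
\item If $\lambda>1$ is fixed, then $\ell=\log n/\log(1/\mu)+O(1)$. The worst additive error tends to infinity if $r-\ell\to-\infty$, and to zero if $r-\ell\to\infty$.
\item If $\lambda=1+\varepsilon$ with $\varepsilon\to0$, then $\ell\sim\varepsilon^{-1}\log(\varepsilon^3n)$ and $\theta\sim2\varepsilon$.
\end{itemize}

The case $r=0$ gives the largest resistance. It also gives the largest expected hitting time $h(x,y)$ of simple random walk.

\begin{corollary}\label{diam}
Let $p$ be supercritical and fix $\delta>0$. Then w.h.p.\ both
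\[\tfrac12\max_{x,y}R(x,y)\qquad\text{and}\qquad\frac1{2|E(\cc)|}\max_{x,y}h(x,y)\]
lie between $\ell_-$ and $\ell_++\delta/\theta$.
\end{corollary}

The lower bounds come from trees of height about $\ell$ hanging off the giant component. The work lies in showing that nothing is worse. We prove that, in the absence of cycles, an error $t$ at one end of a pair forces a tree with at most four leaves and more than $r+t$ vertices from which almost no current escapes. In $\cg(n,p)$ each vertex of such a tree costs a factor $\mu$. There is a complication: long dead ends conduct in $R_r$ but not in $R$, and a count that ignores their position loses a power of $\ell$. We avoid this loss by showing that the tree can branch far from distance $r$ only if it has many extra vertices.

\subsection{Outline of the Paper}
Section \ref{secdet} proves bounds valid in any graph. Section \ref{secrand} establishes the properties of $\cg(n,p)$ needed to use them. Theorem \ref{degthm} is proved in Section \ref{secdeg}, and Theorems \ref{addthm} and \ref{relthm} and Corollary \ref{diam} in Section \ref{secmain}. The appendix proves Proposition \ref{tight}.

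\subsection{Related Work}
The closest work is \cite{Syl}, which refines a flow construction of Jonasson \cite{Jon}. For a fixed pair, Grimmett \& Kesten \cite{GK} found the limit law of the resistance for constant $\lambda$, in terms of two Galton--Watson trees, and its leading order when $\lambda\to\infty$. Non-rigorous expansions in $1/\lambda$ appear in \cite{ACE}. Koval, Peres \& Trapman \cite{KPT} bound the average resistance in the barely and strictly supercritical giant. Frieze, Pegden \& Tkocz \cite{FPT} estimate resistances in the emerging giant in order to find its cover time.

For all pairs, the known approximations concern denser graphs. Von Luxburg, Radl \& Hein \cite{LRH} bound $R-\rho$ using the spectral gap and the minimum degree. Hoffman, Kahle \& Paquette \cite{HKP} show that for $\lambda\ge(\frac12+\eta)\log n$ the non-trivial normalised Laplacian eigenvalues of $\cc$ are $1+O(\lambda^{-1/2})$. The constant $\frac12$ thus already appears in their work, and the last sentence of Theorem \ref{degthm} can also be deduced from it. When $\lambda$ is at least a power of $n$, much finer formulas for hitting times are given in \cite{OS,GJS}. Local algorithms for resistance under a mixing assumption are studied in \cite{PLYG}. We know of no earlier result identifying the radius in Theorems \ref{addthm} and \ref{relthm}.

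The term $2\ell$ also occurs in the formula of Riordan \& Wormald \cite{RW} for the diameter of $\cc$. Corollary \ref{diam} says that the other term of that formula, the length needed to cross the bulk, contributes nothing to the resistance. We take from Benjamini \& Kozma \cite{BK} the idea of using the connectedness of the level sets of the potential. The backbone of a Galton--Watson tree and the equally splitting flow are classical, see \cite{LP}.

\subsection{Further Preliminaries}
For a vertex set $A$, let $\vol(A)$ be its degree sum, $e(A)$ the number of edges inside it and $\partial A$ the set of edges leaving it. We write $\Gamma(x)$ for the neighbourhood of $x$, $|T|$ for the number of vertices of $T$, and $\|f\|^2=\sum_zf(z)^2$. The positive constants $c,C$ may change from line to line. We use the Chernoff bounds, and the Harris and BK inequalities \cite{Gri}.

\subsubsection*{The Giant Component}
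Put $N:=\theta^3n$ and $M:=\log N$, so that $N\mu^\ell=1$. Since $\lambda e^{-\lambda}=\mu e^{-\mu}$, the logarithmic mean of $\lambda$ and $\mu$ is $1$. Hence $\lambda\mu\le1$ and $\lambda+\mu\ge2$, which give
\begin{equation}\label{params}
\lambda-1\le\lambda\theta\le2(\lambda-1),\qquad \lambda\theta/2\le\log(1/\mu)\le\lambda\theta,\qquad \theta/3\le1-\mu\le\lambda\theta .
\end{equation}
In particular $N\to\infty$ for supercritical $p$. As $\lambda=\sum_{k\ge0}\theta^k/(k+1)$, the function $\theta(\lambda)$ is concave on $[1,\infty)$.

\begin{theorem}\label{known}
Let $p$ be supercritical with $\lambda\le2\log n$. The following hold w.h.p.
\begin{enumerate}[(i)]
\item \textup{\cite{Bol,Luc}} $|\cc|=(1+o(1))\theta n$, and every other component has $o(\theta n)$ vertices.
\item \textup{\cite[Sections 2 and 3]{FR}} If $\lambda\ge1+\varepsilon$ for a fixed $\varepsilon>0$, there are $c,C$ depending on $\varepsilon$ with the following properties. The random walk on $\cc$ has Cheeger constant at least $c/\log n$. Every connected $A\subseteq\cc$ has $e(A)\le C\lambda|A|$, and has $e(A)\le2|A|$ if $|A|\le n/(60\lambda^2)$. It has $|\partial A|\ge c\lambda|A|$ if $|A|\ge C\log n/\lambda$ and $\vol(A)\le\vol(\cc)/2$.
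\item \textup{\cite[Theorem 1]{DLP}} If $\lambda\to1$, the lazy random walk on $\cc$ has mixing time $O(\theta^{-3}M^2)$.
\end{enumerate}
\end{theorem}

Every sequence $\lambda(n)$ in this range has a subsequence covered by (ii) or (iii). By Cheeger's inequality in the first case, and by comparing relaxation and mixing times in the second, the spectral gap is $\Omega(\theta^3/M^2)$ along that subsequence. So w.h.p.\ every $f$ on $\cc$, with degree-weighted mean $\bar f$, satisfies
\begin{equation}\label{poincare}
\|f-\bar f\|^2\le\theta^{-3}M^3\,\ce(f).
\end{equation}

\subsubsection*{Potentials}
See \cite{LP} for the following facts. The potential $v$ of the unit current from $x$ to $y$ satisfies $\ce(v,f)=f(x)-f(y)$ for all $f$, so $R(x,y)=v(x)-v(y)=\ce(v)$. It is largest at $x$, is smallest at $y$, and changes by at most $1$ along an edge. Each non-empty set $\{v>s\}$ is connected. For $t>0$,
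\begin{equation}\label{trunc}
f=\min\{(v-s)^+,t\}\qquad\text{satisfies}\qquad\ce(f)\le\ce(v,f)\le t .
\end{equation}
We always choose the additive constant so that $v(y)\le0\le v(x)$. We call $v$ \emph{centred} if each of $\{v>0\}$ and $\{v<0\}$ contains at most half of the vertices of the component. The potential for the pair $(y,x)$ is $-v$.

\section{Bounds on Effective Resistance}\label{secdet}
In this section $x\ne y$ lie in the same component of an arbitrary graph $G$ on $n$ vertices, and $v$ is their potential.

\subsection{General Bound}
Fix $s>0$ and $r\ge0$, and let $S=\{v>s\}$. If $S$ is empty put $\err(v)=0$. Otherwise form a network $\cn$ from $G[S]$ by adding a vertex $\star$ and, for each edge $zz'$ with $z\in S$ and $z'\notin S$, a resistor from $z$ to $\star$ of resistance
\[(v(z)-s)/(v(z)-v(z'))\in(0,1].\]
The function $u=v-s$ on $S$, with $u(\star)=0$, is the potential of the unit current from $x$ to $\star$ in $\cn$.

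The \emph{depth} of $z\in S$ is its distance from $x$ in $G[S]$. Let $Z$ be the set of vertices of depth $r$. For the random walk $X$ on $\cn$, stopped at its first visit $\tau$ to $Z\cup\{\star\}$, define
\[\err(v):=\mathbf E_x\,u(X_\tau).\]

A function $f$ vanishing outside $S$ has $\ce(f)\le\ce_\cn(f)$. If $f$ is also harmonic in $\cn$ wherever $\chi:S\to\mathbb R$ is non-zero, then
\begin{equation}\label{ground}
\ce_\cn(f\chi)=\sum_{zz'\in E(G[S])}f(z)f(z')(\chi(z)-\chi(z'))^2,
\end{equation}
because the two sides differ by $\ce_\cn(f,f\chi^2)=0$.

\begin{lemma}\label{split}
We have $R(x,y)-R_r(x,y)\le2s+\err(v)+\err(-v)$. Moreover, if $\chi(x)=0$ and $\chi=1$ on $Z$, then
\[\err(v)\le R(x,y)^2\sum_{zz'\in E(G[S])}(\chi(z)-\chi(z'))^2 .\]
\end{lemma}
\begin{proof}
Let $\bar u(z)=\mathbf E_zu(X_\tau)$. Then $u-\bar u$ is the potential of the unit current from $x$ to $Z\cup\{\star\}$, so the resistance between them is $u(x)-\err(v)$.

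Subdivide the edges of $G$ where the linear interpolation of $v$ crosses $\pm s$. Merge into one vertex all points with $|v|\le s$, all vertices of $S$ of depth at least $r$, and the corresponding vertices for $-v$. This includes every vertex merged in $R_r$, and leaves two networks in series. By Rayleigh's law,
\[R_r\ge(v(x)-s)^+-\err(v)+(-v(y)-s)^+-\err(-v),\]
which is the first claim.

For the second, $\ce_\cn(\bar u)=\ce_\cn(\bar u,u)=\bar u(x)=\err(v)$. The function $u\chi$ agrees with $\bar u$ on $Z\cup\{\star\}$, so its energy is at least as large. Now apply \eqref{ground} and $u\le R(x,y)$.
\end{proof}

\subsection{Insulated Trees}
Fix a further parameter $m\ge1$ and define
\[\capa(A):=\inf\{\ce(f):f\ge1\text{ on }A,\ f\text{ is non-zero on at most $m$ vertices}\}.\]
This is increasing in $A$ and in the edge set of $G$. For a vertex $z$ of a tree $T$, let $\hgt(z)$ be the largest $k$ such that $z$ is the midpoint of a path with $2k$ edges in $T$. The set $\{\hgt\ge k\}$ is what remains after $k$ rounds of deleting all leaves. So if $T$ has at most four leaves, each value of $\hgt$ is taken at most four times.

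\begin{definition}
A tree $T\subseteq G$ with at most four leaves is \emph{$\beta$-insulated} if $\capa(V(T))\le2/s$ and
\[\capa\{z\in T:\hgt(z)\ge4\beta+8^is\}\le2^{1-i}/s\qquad\text{for all integers }i\ge1.\]
It has \emph{shape} $(\Lambda,B)$ if the distance in $T$ between any two vertices of degree other than $2$ is within $B$ of an element of $\Lambda$.
\end{definition}

Insulation is preserved by increasing $\beta$ and by passing to a subtree. By \eqref{trunc},
\begin{equation}\label{capS}
|\{v>s/2\}|\le m\qquad\text{implies}\qquad\capa(S)\le2/s .
\end{equation}

\begin{theorem}\label{witness}
Suppose that $|\{v>s/2\}|\le m$, that $G[S]$ is a tree and that $\err(v)>t\ge s$. Then $G[S]$ has a subtree $T$ such that $\beta:=|T|-r-t$ is positive, $T$ is $\beta$-insulated, and $T$ has shape
\[\big(\{0,r,t,r+t\},\ 11(1+\beta+\beta^2/t)\big).\]
\end{theorem}
\begin{proof}
Root $G[S]$ at $x$ and write $[z,z']$ for its paths. The function $u$ does not increase away from the root. The set $Z$ is non-empty. Let $w$ be its deepest common ancestor, at depth $r-b$, and let $\varphi(z)$ be the probability that the walk from $z$ visits $w$ before $\star$. On $[x,w]$ we have $\varphi\ge\varphi(x)$.

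Choose $o\in S$ adjacent to $\star$, and let $P=[x,o]$. Let $w'$ be the last vertex of $P$ on $[x,w]$. Put $j=\dist(w',w)$ and $l=\dist(w',o)+1$, so that $u(w)\le u(w')\le l$. The walk watched on a path in the tree is a walk on that path with some extra killing. Gambler's ruin therefore gives $\varphi(w')\le l/(l+j)$. The walk must pass through $w$ to reach $Z$, so
\begin{equation}\label{ruin}
t<\err(v)\le\varphi(x)u(w)\le l^2/(l+j).
\end{equation}

\emph{Construction.} We choose $T$ so that
\begin{equation}\label{excess}
t<l\le t+\beta,\qquad b\le4\beta,\qquad j\le\beta+\beta^2/t .
\end{equation}
By \eqref{ruin}, $l>t$ and $j\le l(l-t)/t$. So it suffices to arrange $\beta\ge\max\{l-t,b/4\}$.

Suppose first that $j\ge1$ or $b=0$. Take $z_1,z_2\in Z$ with $[w,z_1]\cap[w,z_2]=\{w\}$, and let $T=P\cup[x,z_1]\cup[x,z_2]$. Then $|T|=r+b+l$, so $\beta=b+l-t$.

Now suppose that $j=0$ and $b\ge1$. Take $z_1\in Z$ with $[w,z_1]\cap P=\{w\}$. Then $P\cup[x,z_1]$ has $r+l$ vertices. Let $Y$ be the set of ancestors of vertices of $Z$ lying $b'=\lceil b/2\rceil$ levels below $w$, and let $y_1\in Y$ be the ancestor of $z_1$. By the choice of $w$ we have $|Y|\ge2$.
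\begin{itemize}
\item If some $y_2\in Y\setminus\{y_1\}$ is not on $P$, take a descendant $z_2\in Z$ of $y_2$ and let $T=P\cup[x,z_1]\cup[x,z_2]$. The path $[y_2,z_2]$ adds at least $b/2$ vertices, so $\beta\ge l-t+b/2$.
\item Otherwise $Y=\{y_1,y_2\}$ with $y_2\in P$. Let $T=P\cup[x,z_1]$ and $z_2=z_1$, so $\beta=l-t$. The walk from $w$ first meets $Y\cup\{\star\}$ at $y_1$ with probability at most $1/2$. We have $u(y_1)\le l$ and $u(\star)\le u(y_2)\le l-b'$. As $u$ is superharmonic on $S$, it follows that $t<\err(v)\le l-b'/2$. Hence $\beta>b/4$.
\end{itemize}

\emph{Shape.} The leaves of $T$ are among $x,o,z_1,z_2$. Apart from $x$ and $o$, each vertex of degree other than $2$ is within distance $\max\{j,b\}$ of $w$. Also
\[\dist(x,w)=r-b,\qquad\dist(w,o)=j+l-1,\qquad\dist(x,o)=r-b-j+l-1.\]
Each relevant distance is thus within $2j+2b+\beta+1$ of $\{0,r,t,r+t\}$, and \eqref{excess} gives the stated shape.

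\emph{Insulation.} By \eqref{capS}, $\capa(V(T))\le2/s$. Let $k=8^is$ and $A=\{\hgt\ge4\beta+k\}$. Each $z\in A$ has a descendant leaf in $T$ at distance at least $4\beta+k$.

If $z\notin[x,w]$, this leaf is $o$, because $b\le4\beta$. Then $4\beta+k<l$, so $k<t$, and
\[u(z)\ge u(w')-\dist(w',z)>t-(l-4\beta-k)\ge k.\]
If $z\in[x,w]$, then $u(z)>t$. Its descendants are within distance $\dist(z,w)+\max\{b,l\}$, so $\dist(z,w)\ge k-t$.

For $k\le2t$ we conclude that $u\ge k/2$ on $A$, and \eqref{trunc} gives $\capa(A)\le2/k\le2^{1-i}/s$.

For $k>2t$, the set $A$ lies on $[x,w]$ at distance at least $k/2$ from $w$. By \eqref{trunc}, $\capa(A)\le1/u(w)$. For a second bound, let $z^*$ be the vertex of $[x,w]$ nearest to $z$, and put $\chi(z)=\min\{1,2\dist(z^*,w)/k\}$. Then $\varphi\chi\ge\varphi(x)$ on $A$, and $\ce_\cn(\varphi\chi)\le2/k$ by \eqref{ground}. So $\capa(A)\le2/(k\varphi(x)^2)$. Combining the two bounds with \eqref{ruin},
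\[\capa(A)^3\le\frac2{k\varphi(x)^2u(w)^2}\le\frac2{kt^2}\le\Big(\frac{2^{1-i}}s\Big)^3.\qedhere\]
\end{proof}

\subsection{Expanding Vertices}
We use the following form of Cheeger's inequality.

\begin{lemma}\label{cheeger}
Let $f\ge0$. If every set $A=\{f>s\}$ with $s\ge0$ has $|\partial A|\ge\gamma\max\{\lambda|A|,\vol(A)\}$, then $\lambda\|f\|^2\le2\gamma^{-2}\ce(f)$.
\end{lemma}
\begin{proof}
Let $I=\sum_{zz'\in E}|f(z)^2-f(z')^2|$. Integrating over levels shows that $I$ is at least $\gamma\lambda\|f\|^2$ and at least $\gamma\sum_zd(z)f(z)^2$. By Cauchy--Schwarz, $I^2\le2\ce(f)\sum_zd(z)f(z)^2\le2\ce(f)I/\gamma$.
\end{proof}

Let $\alpha>0$ be a small absolute constant, to be fixed in Lemma \ref{expprob}.

\begin{definition}
A vertex $x$ is \emph{expanding} if each connected set $A\ni x$ with $|A|\le n/2$ satisfies:
\begin{enumerate}[(a)]
\item $\vol(A)\le20\lambda|A|$;
\item if $|A|=3$, then $|\partial A|\ge\alpha\lambda|A|$;
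\item if $|A|\ge4$, then at least $\alpha\lambda|A|$ edges of $\partial A$ avoid $x$.
\end{enumerate}
We also put $\sigma(x):=\min_{z\in\Gamma(x)}(d(x)+d(z))$, which is infinite if $x$ is isolated.
\end{definition}

\begin{theorem}\label{detdeg}
Let $n\ge\lambda\ge4/\alpha$, let $x$ and $y$ be expanding, and put $\sigma=\min\{\sigma(x),\sigma(y)\}$. Then
\[(1-2/\sigma)\rho\le R_1\le R\le(1+C/\sigma)\rho .\]
\end{theorem}
\begin{proof}
Let $g=\one_x/d(x)-\one_y/d(y)$ and $\iota=2\cdot\one_{xy\in E}/(d(x)d(y))\le2\rho/\sigma$. Then $\ce(g)=\rho+\iota$, so \eqref{dirichlet} gives $R_1\ge\rho-\iota$. Moreover
\begin{equation}\label{Xdef}
Q:=\ce(v-g)=R-\rho+\iota .
\end{equation}

Take $v$ centred, and let $v_1=v(x)\ge v_2\ge\cdots$ list the values of $v^+$, padded with zeros. The non-empty level sets of $\min\{v^+,v_3\}$ are connected, contain $x$ and have between $3$ and $n/2$ vertices. Lemma \ref{cheeger} and \eqref{trunc} give $\lambda v_3^2\le Cv_3$, so $v_3\le C/\lambda$.

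If $v_2>v_3$, then $\{v>v_3\}=\{x,z\}$ for a neighbour $z\neq y$. The unit current leaves this set through $d(x)+d(z)-2\ge\sigma/3$ edges, each carrying at least $v_2-v_3$. Since $\sigma\le40\lambda$ by (a), in every case $v_2\le C/\sigma$.

Next consider $f=\min\{v^+,v_4\}$ on $G-\{x,y\}$. Its non-empty level sets have the form $A\setminus\{x\}$ with $A$ as in (c). Deleting $y$ removes at most $|A|$ boundary edges, so Lemma \ref{cheeger} applies in $G-\{x,y\}$. As $v=v-g$ there, we get $\|f\|^2\le CQ/\lambda$. Hence
\[\sum_{z\in\Gamma(x)}v(z)\le v_2+v_3+\sqrt{d(x)}\,\|f\|\le C/\sigma+C\sqrt{d(x)Q/\lambda}.\]
The same holds for $-v$ at $y$. By the node law at $x$ and $y$,
\[R-\rho=\frac1{d(x)}\sum_{z\in\Gamma(x)}v(z)-\frac1{d(y)}\sum_{z\in\Gamma(y)}v(z)\le C\rho/\sigma+C\sqrt{Q\rho/\sigma}.\]
With \eqref{Xdef} this gives $Q\le C\rho/\sigma$, and $R-\rho\le Q$.
\end{proof}

\section{Expansion and Insulation in $\cg(n,p)$}\label{secrand}

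\begin{lemma}\label{expprob}
If $\alpha$ is small enough and $\lambda\ge C$, a given vertex fails to be expanding with probability at most $e^{-5\lambda/2}$.
\end{lemma}
\begin{proof}
The expected number of $k$-vertex trees through the vertex is $\binom{n-1}{k-1}k^{k-2}p^{k-1}\le(e\lambda)^{k-1}$. Condition on one of them, with vertex set $A$ and $k\le n/2$. Then $\vol(A)$ is dominated by $2k+2\Bin(kn,p)$, so (a) fails with probability at most $e^{-9\lambda k}$.

The edge count in (b) or (c) is binomial with mean $3\lambda(1-3/n)$ or $(k-1)\lambda(1-k/n)$. As $n\ge\lambda$ is large, this mean $\xi$ is at least $\lambda\max\{2.9,k/3\}$. For small $\alpha$, the count is below $\alpha\lambda k\le3\alpha\xi$ with probability at most $e^{-0.99\xi}\le e^{-\lambda(2.6+0.03k)}$. Now sum over $k$.
\end{proof}

For the rest of this section $p$ is supercritical, $\lambda\le2\log n$ and $n$ is large. Then $\lambda\le3M$, and $M\le\lambda\theta\ell\le2M$ by \eqref{params}. Our theorems get stronger as $\omega$ decreases, so we assume $\omega\le\log M$. Then $\omega/(\theta\sqrt\lambda)=o(\ell)$. Fix $\delta\in(0,1)$ and set
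\begin{equation}\label{choices}
s=\delta/\theta,\qquad m=M^4/\theta^2,\qquad L=\lceil M^2/\theta\rceil,\qquad J=\lfloor1/\theta\rfloor-1 .
\end{equation}
If $\theta>1/2$ then $J=0$. Otherwise $\lambda<2$, $J\ge1/(3\theta)$ and $J=o(\ell)$.

\subsection{The Cost of Small Capacity}

\begin{lemma}\label{arm}
Let $\pi_k$ be the probability that a Galton--Watson tree with $\Bin(n,p)$ offspring reaches generation $k$. Then $\pi_k\le C\theta$ for $k\ge J$. A given vertex of $G$ is an end of a path with $k$ edges with probability at most $\pi_k$.
\end{lemma}
\begin{proof}
For the first claim we may assume $\theta\le1/2$. Then $\pi_{k+1}=1-(1-p\pi_k)^n\le\lambda\pi_k-c\pi_k^2$, so $1/\pi_{k+1}\ge1/(\lambda\pi_k)+c$. Hence $1/\pi_J\ge c\sum_{i<J}\lambda^{-i}\ge c/\theta$.

The second claim follows by induction on $k$. For $z\ne x$, the event that $xz$ is an edge and $z$ starts a path with $k$ edges in $G-x$ is increasing, and has probability at most $p\pi_k$. By Harris's inequality, none of these events occurs with probability at least $(1-p\pi_k)^n$.
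\end{proof}

Let $n'=\lceil(1-\theta M^{-4})n\rceil$ and $m'=N^{1/4}/\theta^2$. Let $D_0=\lceil C_0\log M/\theta\rceil$ for a large constant $C_0$, and $D=D_0+2J$. Let $F$ consist of generations $0,\dots,D$ of a Galton--Watson tree with $\Bin(n',p)$ offspring. Join its root to an extra vertex $a$. Let $\kappa$ be $\capa(\{a\})$ in this graph if $|F|\le m'$, and $\kappa=0$ otherwise.

\begin{lemma}\label{gw}
We have $\EE|F|\le N^{o(1)}/\theta$, and for all $\zeta>0$,
\[\EE\big[1-e^{-\zeta\kappa/\theta}\big]\ge\theta\big(1-C\zeta^{-8}-4M^{-4}\big).\]
\end{lemma}
\begin{proof}
Since $\log\lambda\le C\theta\log M$, we have $\EE|F|\le(D+1)\lambda^D\le N^{o(1)}/\theta$. Hence $\PP(|F|>m')\le\theta M^{-4}$.

The survival probability $\theta'$ of the untruncated tree is at least that of a Poisson tree with the same mean. By concavity and \eqref{params},
\[\theta'\ge\theta\,\frac{n'p-1}{\lambda-1}\ge\theta(1-2M^{-4}).\]
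Write $\PP^*,\EE^*$ for conditioning on survival. Under $\PP^*$ the backbone, that is the set of vertices with infinitely many descendants, is a Galton--Watson tree. Its offspring variable $\xi$ is $\Bin(n',p\theta')$ conditioned to be positive. Thus $\PP(\xi\ge2)\ge c\theta$ and $\EE\xi^{-1}\le e^{-c\theta}$.

Send a unit flow from $a$, splitting it equally among backbone children down to generation $D_0$. Let $\psi(z)$ be the flow into $z$, and let $Q_k\le1$ be the sum of $\psi(z)^2$ over generation $k$. Then
\[\EE^*Q_k^8\le\EE^*Q_k=(\EE\xi^{-1})^k\le e^{-c\theta k}.\]
From each backbone vertex $z$ in generation $D_0$, spread the flow $\psi(z)$ uniformly over the set $U_z$ of all its descendants between $J$ and $2J$ generations below it. Let $\nu$ be the resulting probability measure and $\mathcal R$ the energy of the whole flow. Then $\mathcal R\le\sum_{k\le D_0}Q_k+2J$, so Minkowski's inequality gives
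\begin{equation}\label{moment}
\EE^*(\theta\mathcal R)^8\le C .
\end{equation}

If $Z_k$ is the size of generation $k\ge J$, then Lemma \ref{arm} gives
\[\EE^*\frac1{Z_k}=\EE\Big[\frac{1-(1-\theta')^{Z_k}}{\theta'Z_k};\,Z_k>0\Big]\le\PP(Z_k>0)\le C\theta .\]
Given the backbone down to generation $D_0$, the subtrees below it are copies of the tree conditioned on survival. The harmonic mean of $J+1$ generation sizes is at most their arithmetic mean, so $1/|U_z|$ has conditional mean at most $C\theta/(J+1)\le C\theta^2$. Hence $\EE^*\|\nu\|^2\le C\theta^2e^{-c\theta D_0}$. For large $C_0$ this gives $\PP^*(m\|\nu\|^2>1/4)\le M^{-4}$.

Suppose that $m\|\nu\|^2\le1/4$ and $|F|\le m'$. Let $f$ be admissible for $\capa(\{a\})$; by truncation we may assume $0\le f\le1$. Then $\sum_z\nu(z)f(z)\le\sqrt m\,\|\nu\|\le1/2$, so
\[1/2\le f(a)-\textstyle\sum_z\nu(z)f(z)\le\sqrt{\mathcal R\,\ce(f)} .\]
Thus $\kappa\ge1/(4\mathcal R)$. By \eqref{moment}, $\EE^*e^{-\zeta/(4\theta\mathcal R)}\le C\zeta^{-8}$. The expectation in the lemma is therefore at least $\theta'(1-C\zeta^{-8}-M^{-4})^+-\theta M^{-4}$.
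\end{proof}

The next lemma says that small capacity costs a factor $1-\theta$ per vertex. This is the cost of having no neighbour in the giant component.

\begin{lemma}\label{cost}
Let $W=A_0\supseteq A_1\supseteq\cdots$ be fixed vertex sets, eventually empty, with $|W|\le4L$. Then
\[\PP\big(\capa(A_i)\le2^{1-i}/s\text{ for all }i\ge0\big)\le(1-\theta)^{|W|}\exp\Big(C_\delta\sqrt\lambda+\frac\theta{1000}\sum_{i\ge0}16^{-i}|A_i\setminus A_{i+1}|\Big).\]
\end{lemma}
\begin{proof}
We explore $G$, calling a vertex used if it lies in $W$ or has already been found. For each $a\in W$ in turn, test the pairs joining $a$ to $n'$ unused vertices. From each neighbour found, grow a tree for $D$ generations in the same way, testing $n'$ unused vertices per parent. Abandon a tree as soon as it has more than $m'$ vertices.

No pair is tested twice. So, unless we run short of unused vertices, the result agrees with an ideal process in which each $a$ independently receives $\Bin(n',p)$ independent copies of $F$. In the ideal process the number of vertices found is a sum of independent variables in $[0,2m']$. Its mean is at most $|W|\lambda\EE|F|\le m'$. We run short only if it exceeds $n-n'-|W|\ge N^{1-o(1)}/\theta^2$. By the Chernoff bound this has probability at most
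\[e^{-\sqrt N}\le e^{-24M^3}\le(1-\theta)^{|W|}.\]

Let $c_a$ be the sum of the values $\kappa$ of the ideal trees at $a$. These sums are independent. If the exploration succeeds then the trees are disjoint, so $\capa(A)\ge\sum_{a\in A}c_a$ for all $A\subseteq W$. By Lemma \ref{gw} and $e^{-\lambda\theta}=1-\theta$,
\[\EE e^{-\zeta c_a/\theta}\le\exp\big(-n'p\,\EE[1-e^{-\zeta\kappa/\theta}]\big)\le(1-\theta)\exp\big(\lambda\theta(C\zeta^{-8}+M^{-3})\big).\]
For $a\in A_i\setminus A_{i+1}$ take $\zeta_a=C_12^{i/2}\sqrt\lambda$, with $C_1$ so large that $C\lambda\zeta_a^{-8}\le16^{-i}/1000$. If the exploration succeeds and the event in the lemma holds, then
\[\sum_a\zeta_ac_a/\theta\le\frac{C_1\sqrt\lambda}\delta\sum_{i\ge0}2^{i/2}2^{1-i}\le\frac{7C_1\sqrt\lambda}\delta .\]
Apply Markov's inequality to $\exp(-\sum_a\zeta_ac_a/\theta)$, noting that $\lambda\theta|W|M^{-3}\le24$.
\end{proof}

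\subsection{Counting Insulated Subgraphs}

\begin{lemma}\label{trees}
Let $q\ge1$ and $k_0\ge\ell$, and let $\Lambda$ be a set of at most four reals. The probability that $G$ contains a $(q/\theta)$-insulated tree $T$ of shape $(\Lambda,33q^2/(\delta\theta))$ with $k_0\le|T|\le4L$ is at most
\[N\mu^{k_0}\exp\big(C_\delta\sqrt\lambda+q/4\big).\]
\end{lemma}
\begin{proof}
When $\theta$ is small such trees come in large clusters, so we trim them before counting. Given $T$, let $T^-=\{\hgt\ge2J\}$. It has at least $k_0-8J$ vertices, and $k\in\{2,3,4\}$ leaves. (It can be a single vertex only if $J=0$; we then take $k=2$.)

From the leaves of $T^-$, disjoint paths with $2J$ edges lead outwards to leaves of $T$. Extend $T^-$ by between $0$ and $J$ edges along each of them. This gives $(J+1)^k$ distinct trees $T'$ with the following properties:
\begin{enumerate}[(a)]
\item $T'$ has $k$ leaves and shape $(\Lambda,C_\delta q^2/\theta)$, and $k_0-8J\le|T'|\le4L$;
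\item $T'\subseteq G$, and its leaves start paths with $J$ edges that are edge-disjoint from each other and from $T'$;
\item $T'$ satisfies the capacity bounds of a $(q/\theta)$-insulated tree.
\end{enumerate}
The required probability is thus at most the expected number of trees with (a)--(c), each weighted by $(J+1)^{-k}\le(2\theta)^k$.

A tree with $k$ leaves is a subdivision of a tree with at most $2k-3$ edges. So (a) allows at most $(C_\delta q^2/\theta)^{2k-3}$ isomorphism types, each with at most $n^{|T'|}$ labelled copies. Fix one copy. The event (b) is increasing. By the BK inequality and Lemma \ref{arm}, it has probability at most $p^{|T'|-1}(C\theta)^k$.

The event (c) is decreasing. For the sets $A_i$ that define it,
\[\sum_i16^{-i}|A_i\setminus A_{i+1}|\le\frac{16q}\theta+\sum_{i\ge0}4\cdot16^{-i}(8^{i+1}s+1)\le\frac{85q}\theta .\]
By Lemma \ref{cost} it has probability at most $(1-\theta)^{|T'|}e^{C_\delta\sqrt\lambda+q/8}$. By Harris's inequality the weighted expectation is at most
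\[\sum_{k=2}^4(2\theta)^k\,(C_\delta q^2/\theta)^{2k-3}\,(C\theta)^k\,n\mu^{k_0-8J}\,e^{C_\delta\sqrt\lambda+q/8}.\]
The powers of $\theta$ multiply to $\theta^3$ for every $k$. Finally $\mu^{-8J}\le e^{16}$ and $q^{10}\le Ce^{q/8}$.
\end{proof}

\begin{lemma}\label{cycles}
W.h.p.\ the following holds for every connected set $S$ with $\capa(S)\le2/s$. The graph $G[S]$ has no path on $L$ vertices, and it is a tree if its diameter is at least $\ell/2-1$.
\end{lemma}
\begin{proof}
A path on $L$ vertices in $S$ is $L$-insulated. Lemma \ref{trees}, with $k_0=L$, $q=\theta L$ and $\Lambda=\{0,L-1\}$, bounds the probability that one exists by $Ne^{C_\delta\sqrt\lambda-\theta L/4}=o(1)$.

Now use Lemma \ref{cost} with $A_1=\emptyset$. For $k\le L$, the expected number of $k$-cycles of capacity at most $2/s$ is at most $k^{-1}e^{C_\delta\sqrt\lambda-\lambda\theta k/4}$. The sum over $k\ge\ell/10$ is at most $C(\theta\ell)^{-1}e^{C_\delta\sqrt\lambda-M/40}=o(1)$.

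Finally, suppose that $G[S]$ has diameter at least $\ell/2-1$ and a cycle of length $k<\ell/10$. Then $\ell>30$, and some vertex is at distance at least $\ell/5$ from the cycle in $G[S]$. So $S$ contains the cycle together with a tail of $k'=\lceil\ell/10\rceil$ edges that can be continued for $J$ further edges. By the BK and Harris inequalities as above, the expected number of such cycles with tails is at most
\[\sum_{k\ge3}C\theta\,e^{C_\delta\sqrt\lambda-\lambda\theta(k+k')/4}\le Ce^{C_\delta\sqrt\lambda-M/40}=o(1).\qedhere\]
\end{proof}

\subsection{Pendant Trees}
A \emph{pendant tree} is an induced tree joined to the rest of $G$ by exactly one edge. We root it at its end of that edge. Let $\PP_\mu$ be the law of the Galton--Watson tree with Poisson$(\mu)$ offspring, and let $\varpi_j=\PP_\mu(\text{height}\ge j)$. Then
\begin{equation}\label{sub}
\varpi_{j+1}=1-e^{-\mu\varpi_j}\le\mu\varpi_j,\qquad(1-\mu)\mu^j\le\varpi_j\le2/j .
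\end{equation}
The lower bound is the second moment bound for the size of generation $j$. The upper bound follows from $1/(1-e^{-z})\ge1/z+1/2$.

\begin{lemma}\label{pendant}
If $\ell_-\ge1$, then w.h.p.\ $\cc$ has two disjoint pendant trees, each of height at least $\ell_--1$ and with at most $m$ vertices.
\end{lemma}
\begin{proof}
Let $j_0=\ell_--1$, so $\mu^{j_0}\ge1/N$. By \eqref{sub} and \eqref{params}, the height lies in $[j_0,j_0+\lceil1/\theta\rceil)$ with $\PP_\mu$-probability at least $c\theta\mu^{j_0}$. The size equals $k$ with probability
\[e^{-\mu k}(\mu k)^{k-1}/k!\le\mu^{-1}k^{-3/2}e^{-k(1-\mu)^2/2},\]
so it exceeds $m$ with probability $o(\theta/N)$. Hence for some $j\ge j_0$, the class $\mathcal F$ of rooted trees with height exactly $j$ and size at most $m$ has $\PP_\mu(\mathcal F)\ge c\theta^2\mu^{j_0}$.

Let $Y$ count the pendant trees of $\cc$ in $\mathcal F$. Set $Y=0$ if the conclusion of Theorem \ref{known}(i) fails, where its error terms are chosen to decay slowly. The trees counted have equal heights and $o(\theta n)$ vertices. They therefore cannot be nested, and are disjoint and non-adjacent.

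For $i\in\{1,2\}$ and $k\le2m$,
\[\frac{n!}{(n-k)!}\,p^{k-i}(1-p)^{k(n-k)+\binom k2-k}=(1+o(1))\,p^{-i}(\lambda e^{-\lambda})^k=(1+o(1))\,p^{-i}(\mu e^{-\mu})^k,\]
because $(\lambda-1)k^2/n$, $k^3/n^2$ and $\lambda^2k/n$ all tend to zero. The left side accounts for labelling $i$ given trees of total size $k$, and for all pairs meeting them except the $i$ attaching edges. The remaining graph is $\cg(n-k,p)$ with $k=o(\theta n)$. By Theorem \ref{known}(i) applied to it, each attaching edge contributes a factor $(1+o(1))p\theta n$.

Each rooted tree on $\{1,\dots,k\}$ in $\mathcal F$ contributes $\mu^{k-1}e^{-\mu k}/k!$ to $\PP_\mu(\mathcal F)$. Summing over trees gives
\[\EE Y\sim\theta n\mu\,\PP_\mu(\mathcal F)\ge cN\mu^{\ell_-}\ge ce^{\omega/2},\qquad\EE Y(Y-1)\sim(\EE Y)^2 .\]
Chebyshev's inequality finishes the proof.
\end{proof}

The last lemma is needed only for Theorem \ref{relthm}. Its constants may depend on $\varepsilon$.

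\begin{lemma}\label{skeleton}
Suppose that $\lambda\to1$, or that $\lambda\ge1+\varepsilon$ for a fixed $\varepsilon>0$. Then w.h.p.\ $\cc$ consists of a connected graph $H$ with a possibly trivial tree rooted at each vertex, such that every connected $A\subseteq V(H)$ satisfies the following. Volumes and boundaries are taken in $H$.
\begin{enumerate}[(i)]
\item If $|A|\ge C\ell$ and $\vol(A)\le\vol(H)/2$, then $|\partial A|\ge c\theta\max\{\lambda|A|,\vol(A)\}$.
\item If $|A|\le n/(60\lambda^2)$, then $e(A)\le C(|A|+\ell)$.
\item Call a vertex outside $H$ \emph{marked} if the subtree rooted at it has height exactly $\lfloor\ell/8\rfloor$. The trees rooted in $A$ contain at most $C(|A|+\ell)/\ell$ marked vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\lambda\ge1+\varepsilon$, take $H=\cc$ and use Theorem \ref{known}(ii).

Let $\lambda\to1$, so that $\theta\ell=\Theta(M)$. By the contiguity theorem of \cite{DKLP}, stated as \cite[Theorem 2.1]{DLP}, it suffices to work in the following model. Start from a certain random multigraph, the kernel. Replace its edges by paths with independent geometric lengths of mean $1/(1-\mu)$ to obtain $H$. Then root independent $\PP_\mu$-trees at all vertices of $H$.

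By \cite[Lemmas 2.2, 3.2, 3.4 and 3.5]{DLP}, w.h.p.\ the kernel is connected, (i) holds, and the following is true for every $k\ge M$. The kernel has at most $e^{Ck}$ connected $k$-sets. Each has degree sum at most $30k$, and the paths incident with it have total length at most $Ck/\theta$.

In particular the kernel has at most $e^{Ck}$ subtrees on $k$ vertices. A geometric length $\xi$ satisfies $\EE e^{-z\xi}\le2\theta/z$. So the paths of a given subtree have total length at most $c_1k/\theta$ with probability at most $e^k(2c_1)^{k-1}$. For small $c_1$, a union bound shows that w.h.p.\ every connected $A$ has at most $C\theta(|A|+\ell)$ kernel vertices. Hence $A$ is covered by the paths incident with a connected $k$-set of the kernel, where $M\le k\le C\theta(|A|+\ell)$. This proves (ii).

For (iii) let $j=\lfloor\ell/8\rfloor$. By \eqref{sub}, $\varpi_j\le\mu^{j-J}\varpi_J\le C\theta N^{-1/8}$. So the height equals $j$ with probability
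\[\varpi_j-\varpi_{j+1}\le(1-\mu)\varpi_j+\varpi_j^2\le C\theta^2N^{-1/8}.\]
In a $\PP_\mu$-tree, let $Y_i$ count the vertices of generation less than $i$ whose subtrees have height $j$. Put $\phi_i=\EE e^{MY_i/10}-1$. If the root is counted then no other vertex is, so
\[\phi_0=0,\qquad\phi_{i+1}\le e^{\mu\phi_i}-1+o(\theta^2).\]
With $\phi=(1-\mu)/2$ we have $e^{\mu\phi}-1\le\phi-\phi^2$. Thus $\phi_i\le\phi\le\theta$ for all $i$ by induction. It follows that $Ck/\theta$ independent trees contain more than $C_2k/M$ marked vertices with probability at most $e^{Ck-C_2k/10}$. For large $C_2$, a union bound over the connected $k$-sets of the kernel with $k\ge M$ proves (iii).
\end{proof}

\section{Proof of Theorem \ref{degthm}}\label{secdeg}
A union bound over the possible neighbours of $x$ gives
\begin{equation}\label{sigma}
\PP(\sigma(x)\le k)\le\lambda\,\PP(\Bin(2n-4,p)\le k).
\end{equation}
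If $c=c(\eta)$ is small and $\lambda$ is large, this is at most $e^{-(2-\eta/2)\lambda}$ for $k=c\lambda$. Item (i) now follows from Theorem \ref{detdeg} and Lemma \ref{expprob}. The exceptional events each concern a single vertex, so a union bound over $n$ vertices gives the last sentence of (ii).

Assume \eqref{half}. Then w.h.p.\ all vertices are expanding. For fixed $k$, \eqref{sigma} gives
\[\PP(\min_x\sigma(x)\le k)=O(n\lambda^{k+1}e^{-2\lambda})=o(1).\]
So $\max|R/\rho-1|\to0$ in probability by Theorem \ref{detdeg}.

If \eqref{half} fails, pass to a subsequence on which $\lambda\le\frac12\log n+K\log\log n$ for a fixed positive integer $K$. If $\lambda\le0.45\log n$, then $\ell_-\ge2$. The deepest vertices of the trees in Lemma \ref{pendant} then have $R\ge4$, whereas $\rho\le2$.

If $\lambda>0.45\log n$, put $k=2K+3$ and let $Y$ count the leaves whose neighbour has degree $k$. Then $\EE Y\sim n\lambda^ke^{-2\lambda}/(k-1)!\to\infty$. In $\EE Y(Y-1)$, pairs of leaves with distinct neighbours contribute $(1+o(1))(\EE Y)^2$, and the other pairs contribute $O(n\lambda^ke^{-3\lambda})=o(1)$. So w.h.p.\ there is such a leaf $x$, with neighbour $y$. W.h.p.\ all vertices are expanding, and then every component with at least three vertices has more than $n/2$. Thus $x,y\in\cc$, while $R(x,y)=1$ and $\rho(x,y)=1+1/k$.\qed

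\section{Proof of Theorems \ref{addthm} \& \ref{relthm} and Corollary \ref{diam}}\label{secmain}
If $\lambda>2\log n$, then $\ell<1$ for large $n$, and w.h.p.\ all vertices are expanding and have degree at least $c\lambda$. By Theorem \ref{detdeg}, all pairs then satisfy $R=(1+o(1))R_1=o(1)$. Since $h(x,y)\le2|E(\cc)|R(x,y)$, all three results follow. From now on $\lambda\le2\log n$ and $\omega\le\log M$.

\begin{proof}[Proof of Theorem \ref{addthm}]
For the lower bound assume $r<\ell_-$, and let $x,y$ be deepest vertices of the trees in Lemma \ref{pendant}. Every path from $x$ to $y$ begins and ends with $\ell_-$ bridges. Of these, $2(\ell_--r)$ have both ends at distance at least $r$ from $\{x,y\}$. Contracting them lowers the resistance by $2(\ell_--r)$, and further merging cannot raise it.

For the upper bound we may assume $r\le\ell_+$, as $R_r$ increases with $r$. Use the parameters \eqref{choices} and put $t=\ell_+-r+s$. We claim that w.h.p.
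\begin{equation}\label{key}
\err(v)\le t\qquad\text{for every centred potential $v$ on }\cc .
\end{equation}
Given this, Lemma \ref{split} yields $R-R_r\le2(\ell_+-r)+4\delta/\theta$, which suffices as $\delta$ is arbitrary.

Assume \eqref{poincare} and the conclusion of Lemma \ref{cycles}. The function $f=\min\{v^+,s/2\}$ vanishes on at least half of $\cc$, so $\|f\|^2\le2\|f-\bar f\|^2$. By \eqref{poincare} and \eqref{trunc},
\[|\{v>s/2\}|\le4M^3/(\theta^3s)\le m.\]
Thus $\capa(S)\le2/s$ by \eqref{capS}.

Suppose that $\err(v)>t$. Then $Z\ne\emptyset$ and $u(x)>t$, so $S$ has a vertex of depth at least $\max\{r,t-1\}\ge\ell/2-1$. Hence $G[S]$ is a tree with no path on $L$ vertices. Theorem \ref{witness} gives a tree $T$ with $\ell_++1\le|T|\le4L$.

Define the integer $q\ge2$ by $q-2\le\theta(|T|-\ell_+-1)<q-1$. Then $\beta\le q/\theta$. So $T$ is $(q/\theta)$-insulated, has shape $(\{0,r,t,r+t\},33q^2/(\delta\theta))$, and satisfies
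\[|T|\ge\ell+\frac\omega{\theta\sqrt\lambda}+\frac{q-2}\theta .\]
By Lemma \ref{trees}, together with $N\mu^\ell=1$ and $\mu\le e^{-\lambda\theta/2}$, such a tree exists with probability at most
\[\sum_{q\ge2}\exp\Big(C_\delta\sqrt\lambda-\frac{\omega\sqrt\lambda}2-\frac{q-2}2+\frac q4\Big)=o(1).\]
This proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diam}]
The claim about resistance is Theorem \ref{addthm} with $r=0$. The lower bound for hitting times follows from $h(x,y)+h(y,x)=2|E(\cc)|R(x,y)$.

For the upper bound take $v$ centred. The walk from $x$ visits $z$ on average $d(z)(v(z)-v(y))$ times before hitting $y$. Hence $h(x,y)=2|E(\cc)|(\bar v-v(y))$. Applying \eqref{key} to $-v$ with $r=0$ gives $-v(y)\le\ell_++2\delta/\theta$. At least half of the vertices have $|v-\bar v|\ge|\bar v|$, so by \eqref{poincare},
\[\bar v^2\le\frac{2M^3R(x,y)}{\theta^3|\cc|}\le\frac{CM^4}{\theta^2N}=o(\theta^{-2}).\qedhere\]
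\end{proof}

\begin{proof}[Proof of Theorem \ref{relthm}]
Recall that $1/\theta\le3\ell$. If $1\le r\le(1-\eta)\ell_-$, then $\ell_-\ge2$. By Theorem \ref{addthm}, w.h.p.\ all pairs have $R\le4\ell_-$ and some pair has $R-R_r\ge2\eta\ell_-$. This proves the second claim.

Now let $r\ge\max\{1,(1-o(1))\ell_+\}$, so that $r\ge\ell/3$. By Theorem \ref{addthm}, $\max(R-R_r)=o(\ell)$ in probability. So, for fixed $\delta>0$, only pairs with $R\le\delta\ell$ remain. By passing to subsequences we may assume the conclusion of Lemma \ref{skeleton}.

Normalise $v$ so that $\{v>0\}$ and $\{v<0\}$ each contain at most half of the volume of $H$. This time take $s=\delta R(x,y)$, and let $A=S\cap V(H)$. The level sets of $v$ meet $H$ in connected sets. If $|A|\ge C\ell$, then by Lemma \ref{skeleton}(i) we may apply Lemma \ref{cheeger} in $H$ to $\min\{(v-s/2)^+,s/2\}$. With \eqref{trunc}, this gives in every case
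\[K:=|A|+\ell\le C\ell+\frac C{\lambda\theta^2s}.\]
In particular $|A|\le n/(60\lambda^2)$. Indeed, if $\lambda\to1$ then $|\cc|=o(n)$, and otherwise w.h.p.\ $R(x,y)\ge1/d(x)\ge1/\log^2n$ for all pairs.

We may assume $Z\neq\emptyset$, since otherwise $\err(v)=0$. Let $S'$ be the union of all geodesics in $G[S]$ from $x$ to $A\cup Z$. Each component of $G[S\setminus S']$ is joined to $S'$ by a single edge. Put $\chi=\min\{1,2\cdot\text{depth}/r\}$ on $S'$, and give each of these components the value of its neighbour in $S'$. Then $\chi(x)=0$, $\chi=1$ on $Z$, and $\chi$ changes by at most $2/r$ along an edge.

We count the edges along which $\chi$ changes. At most $CK$ lie in $H$, by Lemma \ref{skeleton}(ii). At most $r$ lie on the path from $x$ to $H$. Any other such edge leads away from $H$ to a subtree that meets $Z$ and has height at least $r/2-1$. This occurs only in the case $\lambda\to1$, where $r/2-1\ge\ell/8$, so that subtree contains a marked vertex. Each marked vertex accounts for at most $r$ such edges. By Lemma \ref{skeleton}(iii), applied to $A$, or to the root of the tree containing $x$ if $A=\emptyset$, there are at most $CrK/\ell$ of them.

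Lemma \ref{split} now gives
\[\frac{\err(v)}R\le\frac{CRK}{\ell^2}\le C\delta+\frac C{\delta\lambda\theta^2\ell^2}\le C\delta+\frac C{\delta M}.\]
The same holds for $-v$, so $R-R_r\le(C\delta+o(1))R$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\appendix
\section{Appendix}
\begin{proof}[Proof of Proposition \ref{tight}]
W.h.p.\ $x$ and $y$ are connected, non-adjacent and expanding, with degrees $(1+o(1))\lambda$ and $o(\lambda)$ common neighbours. Let $g$ be as in the proof of Theorem \ref{detdeg}, and let $f$ be the indicator of $\Gamma(x)\setminus\Gamma(y)$. Then
\[\ce(v-g,f)=\frac{|\Gamma(x)\setminus\Gamma(y)|}{d(x)}=1-o(1),\qquad\ce(f)\le\vol(\Gamma(x))\le21\lambda^2 .\]
By \eqref{Xdef} and Cauchy--Schwarz, $R-\rho=\ce(v-g)\ge1/(22\lambda^2)\ge\rho/(50\lambda)$.

For the second claim fix $z\notin\{x,y\}$. W.h.p.\ in $G-\{x,z\}$ the vertex $y$ has degree at least $\lambda/2$ and lies in a component with $(1-o(1))n$ vertices. Given this, consider the event that $\Gamma(x)=\{z\}$ and $\Gamma(z)=\{x,z'\}$ for some $z'$ in that component. It has probability at least $(1-o(1))np^2(1-p)^{2n}$. These events are disjoint for different $z$, so their union has probability at least $e^{-(2+o(1))\lambda}$. On the union, $R\ge2$ and $\rho\le1+2/\lambda$.
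\end{proof}

\end{document}
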